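# Testing exchangeability on the real line: ranks, conformal martingales, and minimax e-processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real numbers $X_1,X_2,\dots$ arrive one at a time, and we want to monitor whether they are exchangeable. Supermartingales in the filtration of the data cannot do this, and two remedies are known. E-processes keep the data and give up the martingale property. Conformal test martingales keep the martingale property and discard everything except the ranks. We prove that the second remedy loses nothing when the scale of measurement is unknown. For every e-process there is a single conformal test martingale that, under every alternative without ties, does at least as well as the e-process does in the worst case over increasing rescalings of the data. There is no error term, and the comparison covers expected log-wealth at every time, power by every time, and expected time to rejection. In particular, the worst-case log-optimal e-value is the likelihood ratio of the ranks. The proof goes through a sequential Hunt–Stein theorem for the group of increasing diffeomorphisms, which lies outside the classical theory. That theorem also shows that rank tests and Cox's partial likelihood lose nothing in finite-sample minimax risk. For smooth Markov alternatives, even an oracle who knows the scale gains at most a constant in expected log-wealth. In the other direction, e-processes in the data filtration can fall behind the ranks by a factor of order $t$, and need never fall much further.

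## 1 Testing exchangeability of real-valued data

Let $\mathcal P$ be the set of exchangeable laws of a real sequence $X=(X_1,X_2,\dots)$, and write $X^t=(X_1,\dots,X_t)$. We wish to test
$$H_0:\ \text{the law of } X \text{ belongs to } \mathcal P.$$
A *level $\alpha$ sequential test* is a random time $\tau$ with $\mathtt P(\tau<\infty)\le\alpha$ for all $\mathtt P\in\mathcal P$. The event $\{\tau\le t\}$ must be determined by $X^t$ and a random seed $\xi$ that is independent of the data.

Ramdas, Ruf, Larsson and Koolen [17] showed that, already for binary data, every nonnegative supermartingale for this null is nonincreasing. They responded by constructing an e-process. Vovk [20] instead obtains martingales by passing to a coarser filtration. Which of the two approaches is more powerful? The survey [15, Section 8.2.2] lists the effect of coarsening a filtration among the open problems of the field. Vovk's efficiency results concern binary data and a finite horizon, and he asks for both restrictions to be removed. We give an exact minimax answer for real-valued data.

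### 1.1 E-processes and conformal test martingales

An *e-variable at time $t$* is a nonnegative Borel function of $(X^t,\xi)$ with mean at most one under every $\mathtt P\in\mathcal P$. An *e-process* is a sequence $E=(E_t)_{t\ge1}$ of such variables with
$$\mathtt E_{\mathtt P}[E_\sigma]\le1$$
for every $\mathtt P\in\mathcal P$ and every bounded stopping time $\sigma$ of the filtration generated by $X$ and $E$. The seed is there to cover randomized methods. If $\tau$ is a level $\alpha$ test, then $\mathbf 1\{\tau\le t\}/\alpha$ is an e-process.

Let $\theta_1,\theta_2,\dots$ be independent and uniform on $[0,1]$, and independent of the data. The *conformal p-values* are
$$p_t:=\frac{\#\{i\le t:X_i<X_t\}+\theta_t\,\#\{i\le t:X_i=X_t\}}{t}.$$
They are independent and uniform under every $\mathtt P\in\mathcal P$ [20]. A *conformal test martingale* is a nonnegative martingale $M$ with $M_0=1$ in the filtration $\mathcal G_t:=\sigma(p_1,\dots,p_t)$, under this uniform law. By Ville's inequality,
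$$\kappa_\alpha:=\inf\{t:M_t\ge1/\alpha\}$$
is a level $\alpha$ test. In general $M$ is not an e-process, since it may fail at stopping times that look at the data.

Call a law $\mathtt Q$ *tie-free* if the $X_i$ are almost surely distinct. Let $\Pi_t$ be the vector of ranks of $X^t$, a permutation of $\{1,\dots,t\}$. Without ties, $\lceil tp_t\rceil$ is the rank of $X_t$ within $X^t$, so $(p_1,\dots,p_t)$ and $(\Pi_t,\theta_1,\dots,\theta_t)$ determine each other. We use this bijection to regard any function of the ranks and the $\theta$'s as a function of the p-values. It is then also defined when there are ties.

Under a tie-free $\mathtt Q$, the vector $(p_1,\dots,p_t)$ has Lebesgue density
$$L_t:=t!\,q_t(\Pi_t),\qquad\text{where } q_t(\pi):=\mathtt Q(\Pi_t=\pi).\tag{1}$$
Hence $(L_t)$ is a conformal test martingale. It is the Bayes–Kelly martingale of [21].

### 1.2 Scale-free alternatives

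Let $G$ be the group of increasing $C^\infty$ diffeomorphisms of $\mathbb R$. For $g\in G$, write $gX=(g(X_1),g(X_2),\dots)$, and let $g\mathtt Q$ be the law of $gX$ under $\mathtt Q$. A class of alternatives is *scale-free* if it contains $g\mathtt Q$ whenever it contains $\mathtt Q$.

The null is scale-free, and so are the usual nonparametric alternatives. Examples are Markov chains with a given copula and an unknown marginal, change points from $F$ to $F^\gamma$ with $F$ unknown, and proportional hazards trends with an unknown baseline. The law of the p-values is the same under $\mathtt Q$ and $g\mathtt Q$.

### 1.3 The Hunt–Stein theorem and its limits

When a problem is invariant under a locally compact amenable group, the Hunt–Stein theorem says that some maximin test is invariant [12, Section 8.5]. Pérez-Ortiz, Lardy, de Heide and Grünwald [13] prove the analog for worst-case log-optimal (GROW) e-variables, under regularity conditions on the models and the action.

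Neither result applies to $G$. It is infinite-dimensional and has no Haar measure. It contains free subgroups, so it is not amenable as a discrete group. The conclusion is also false for the closely related diffeomorphism group of the circle (Example 12).

### 1.4 A conformal martingale that dominates a given e-process

We score a wealth path $y=(y_1,y_2,\dots)$ by a *criterion*. This is any function $\Phi:[0,\infty]^{\mathbb N}\to[-\infty,\infty)$ that is nondecreasing in each coordinate and upper semicontinuous in the product topology. A criterion is bounded above by its value at $(\infty,\infty,\dots)$.

**Theorem 1.** *For every e-process $E$ there is a conformal test martingale $M$ such that*
$$\mathtt E_{\mathtt Q}[\Phi(M)]\ \ge\ \inf_{g\in G}\mathtt E_{g\mathtt Q}[\Phi(E)]$$
*for every tie-free law $\mathtt Q$ and every criterion $\Phi$.*

The martingale $M$ depends only on $E$. No independence, stationarity or density is assumed of $\mathtt Q$. Thus any guarantee that $E$ offers on a scale-free class of tie-free laws is also offered by $M$.

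Apply the theorem to $E_t=\mathbf 1\{\tau\le t\}/\alpha$, with the criteria $\mathbf 1\{\max_{s\le t}y_s\ge1/\alpha\}$ and $-\inf\{t:y_t\ge1/\alpha\}$. This gives the following.

**Corollary 2.** *For every level $\alpha$ sequential test $\tau$ there is a conformal test martingale whose threshold time $\kappa_\alpha$ satisfies, for all tie-free $\mathtt Q$ and all $t$,*
$$\mathtt Q(\kappa_\alpha\le t)\ge\inf_{g\in G}(g\mathtt Q)(\tau\le t),\qquad \mathtt E_{\mathtt Q}[\kappa_\alpha]\le\sup_{g\in G}\mathtt E_{g\mathtt Q}[\tau].$$

For expected log-wealth, the optimum is explicit. Let $H$ denote Shannon entropy.

**Theorem 3.** *Let $\mathcal Q$ be a nonempty scale-free class of tie-free laws. Let $q^*$ maximize $H$ over the closed convex hull of the laws of $\Pi_t$ under $\mathcal Q$. Then*
$$\max_{E}\ \inf_{\mathtt Q\in\mathcal Q}\mathtt E_{\mathtt Q}[\log E]=\log t!-H(q^*),$$
*where $E$ ranges over all e-variables at time $t$. The maximum is attained by $t!\,q^*(\Pi_t)$. In particular, if $\mathcal Q=\{g\mathtt Q:g\in G\}$, then the martingale $(L_t)$ in (1) attains it at every $t$ simultaneously.*

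The competitors in Theorem 3 include the time $t$ value of every e-process in every filtration. This covers conformal martingales built from other nonconformity measures.

### 1.5 A summary of this paper's contributions

Section 2 proves Theorems 1 and 3. Along the way it proves a Hunt–Stein theorem for $G$ that applies to general sequential decision problems (Theorem 6). The combinatorial input, Lemma 4, is due to Gravin, Sun and Tang [8], who used it for secretary problems. Our contribution is to turn it into a statement about transformation groups and arbitrary laws on infinite sequences, and to show that the resulting reduction turns e-processes into martingales.

Section 3 shows that taking the worst case over $g$ conceals little. For smooth Markov alternatives, $(L_t)$ is within a constant of the best possible expected log-wealth at every scale and every time (Theorem 7). That section also finds the worst-case cost of insisting on the data filtration (Proposition 9). Section 4 gives applications and shows by example what Theorem 1 does not say.

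## 2 Random rescaling meets the Snell envelope

We first rescale the data at random so that the new values reveal almost nothing beyond their order. Running $E$ on the rescaled data then gives, in the limit, a process that can be simulated from the ranks. Finally we dominate that process by a martingale.

### 2.1 Hiding everything except the order

Write $d_{\rm TV}$ for the total variation distance between the laws of two random vectors. We will use that shifting a uniform variable on an interval of length $A$ by $s$ moves its law by at most $|s|/A$.

**Lemma 4** (after [8]). *Let $n\ge0$, $m\ge1$ and $\varepsilon>0$. There is a bounded random vector $(Z_1,\dots,Z_m)$ with $Z_1\ge1$ and $Z_{j+1}\ge Z_j+1$ such that*
$$d_{\rm TV}\big((Z_{i_1},\dots,Z_{i_r}),(Z_{j_1},\dots,Z_{j_r})\big)\le\varepsilon$$
*for all $r\le n$, all $i_1<\dots<i_r$ and all $j_1<\dots<j_r$.*

Appendix A contains a short proof. Say that $x,x'\in\mathbb R^n$ have the same *order type* if $x_i<x_j\iff x'_i<x'_j$ for all $i,j$.

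**Theorem 5.** *There are random elements $\Gamma_2,\Gamma_3,\dots$ of $G$ such that $d_{\rm TV}(\Gamma_kx,\Gamma_kx')\to0$ for every $n$ and all $x,x'\in\mathbb R^n$ of the same order type.*

*Proof.* Fix $k$ and let $m=2k^2+1$. Take $Z$ from Lemma 4 with $n=k$ and $\varepsilon=1/k$. Let $N_1,\dots,N_m$ be uniform on $[0,1]$ and $\zeta$ uniform on $[0,1/k]$, with all of these variables independent. Put
$$W_0:=0,\qquad W_j:=Z_j+N_j,\qquad b_j:=-k+\zeta+(j-1)/k\qquad(1\le j\le m).$$
The sequence $(W_j)$ is nondecreasing. Fix a smooth nondecreasing function $S$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and define
$$\Gamma_k(x):=\frac xk+\sum_{j=1}^m(W_j-W_{j-1})\,S\big(k^2(x-b_j)\big).$$
This function is smooth, has derivative at least $1/k$, and is onto. So it belongs to $G$. On $[b_j+k^{-2},b_{j+1})$ it equals $W_j+x/k$.

Now fix $v_1<\dots<v_r$. Let $k\ge r$ be so large that all $|v_i|\le k-1$ and all gaps exceed $1/k$. The $v_i$ then lie in distinct cells $[b_{j_i},b_{j_i+1})$. Except on an event of probability at most $r/k$, determined by $\zeta$, none of them is within $k^{-2}$ of the left end of its cell. Off this event,
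$$\Gamma_k(v_i)=Z_{j_i}+N_{j_i}+v_i/k,\qquad i=1,\dots,r.$$
Condition on $\zeta$. Removing the shifts $v_i/k$ costs at most $\sum_i|v_i|/k$ in total variation. Replacing $(j_1,\dots,j_r)$ by $(1,\dots,r)$ costs at most $1/k$. Therefore
$$d_{\rm TV}\big(\Gamma_kv,(W_1,\dots,W_r)\big)\le\frac{1+r+\sum_i|v_i|}{k}.$$
The comparison vector does not depend on $v$. Two vectors of the same order type arise from their sorted distinct values by the same rearrangement and repetition of coordinates, so the claim follows. ∎

### 2.2 A sequential Hunt–Stein theorem

In this subsection an observation may have $d$ real coordinates and a mark in a countable set. The group $G^d$ rescales each coordinate separately and leaves the marks alone. Let $\rho_t$ record the marks of the first $t$ observations and the order type of each coordinate. It takes countably many values.

Fix a compact metric space $A$ of actions. A *procedure* $a=(a_t)$ chooses $a_t\in A$ as a Borel function of $(X^t,\xi)$. A *rank procedure* has the form
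$$\bar a_t=h_t(\rho_t,\bar a_1,\dots,\bar a_{t-1},\theta_t)\tag{2}$$
with $h_t$ Borel. Below, $\Gamma_k$ acts through $d$ independent copies of the map in Theorem 5, independently of everything else.

**Theorem 6.** *For every procedure $a$ there are a rank procedure $\bar a$ and a subsequence of $k$ along which, for every data sequence $x$, the law of $a(\Gamma_kx)$ converges weakly on $A^{\mathbb N}$ to the law of $\bar a(x)$. Consequently,*
$$\mathtt E_{\mathtt Q}[\ell(\bar a)]\le\sup_{g\in G^d}\mathtt E_{g\mathtt Q}[\ell(a)]\tag{3}$$
*for every law $\mathtt Q$, with or without ties, and every lower semicontinuous loss $\ell:A^{\mathbb N}\to[0,\infty]$.*

*Proof.* Let $\nu^x_{k,t}$ be the law of $(a_1,\dots,a_t)$ on input $\Gamma_kx$. For each $t$ and each possible value $\rho$ of $\rho_t$, choose one sequence $x$ with $\rho_t(x)=\rho$. There are countably many such choices, and the probability measures on $A^t$ form a compact set. A diagonal argument gives one subsequence along which all the chosen $\nu^x_{k,t}$ converge weakly. Call the limits $\nu_\rho$. By Theorem 5,
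$$\nu^x_{k,t}\to\nu_{\rho_t(x)}\qquad\text{for every $x$ and every $t$.}$$

The marginal of $\nu^x_{k,t}$ on the first $t-1$ coordinates is $\nu^x_{k,t-1}$. Hence the corresponding marginal of $\nu_{\rho_t(x)}$ is $\nu_{\rho_{t-1}(x)}$. Choose $h_t$ so that $h_t(\rho,y,\theta_t)$ has the conditional law of the last coordinate under $\nu_\rho$, given that the earlier coordinates equal $y$. This is possible because every probability kernel into a compact metric space can be realized with one uniform variable.

By induction, $(\bar a_1,\dots,\bar a_t)$ has law $\nu_{\rho_t(x)}$ on input $x$. Weak convergence of all finite-dimensional marginals is weak convergence on $A^{\mathbb N}$, which proves the first claim.

The portmanteau theorem for each $x$, followed by Fatou's lemma under $\mathtt Q$, gives
$$\mathtt E_{\mathtt Q}[\ell(\bar a)]\le\liminf_k\mathtt E_{\mathtt Q}\big[\ell(a(\Gamma_kX))\big].$$
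Each term on the right is an average of values $\mathtt E_{g\mathtt Q}[\ell(a)]$. This proves (3). ∎

### 2.3 From a rank procedure to a martingale

*Proof of Theorem 1.* Apply Theorem 6 to the procedure $E$, with $A=[0,\infty]$, and call the resulting rank procedure $Y$. Taking $\ell=\sup\Phi-\Phi$ in (3) gives
$$\mathtt E_{\mathtt Q}[\Phi(Y)]\ge\inf_{g\in G}\mathtt E_{g\mathtt Q}[\Phi(E)].\tag{4}$$
It remains to dominate $Y$ by a conformal test martingale. Let $\mathtt P_0$ be the i.i.d. standard normal law. Put $\mathcal H_t:=\sigma(\Pi_t,Y_1,\dots,Y_t)$, which is contained in $\mathcal G_t$. In Steps 1 and 2, expectations are under $\mathtt P_0$.

*Step 1: $\mathtt E[Y_\sigma]\le1$ for every $(\mathcal H_t)$-stopping time $\sigma$ with values in $\{1,\dots,T\}$.*

Let $s_t=s_t(\Pi_t,y_1,\dots,y_t)\in[0,1]$ be Borel functions, with $s_T=1$. Think of $s_t$ as the probability of stopping at time $t$. For $c<\infty$, put
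$$\Psi_s(\Pi_T,y):=\sum_{t=1}^T(y_t\wedge c)\,s_t\prod_{r<t}(1-s_r).$$
Condition on $\Gamma_k=g$. The sequence $gX$ is then i.i.d. and has the same ranks as $X$. Implement the stopping probabilities with independent uniform variables, and condition on those too. We obtain a bounded stopping time of the filtration generated by $gX$ and $E(gX)$. The e-process property therefore gives
$$\mathtt E\big[\Psi_s(\Pi_T,E(\Gamma_kX))\big]\le1.$$

If every $s_t$ is continuous in $y$, then $\Psi_s$ is bounded and continuous in $y$. Theorem 6 and bounded convergence yield $\mathtt E[\Psi_s(\Pi_T,Y)]\le1$.

Continuous $[0,1]$-valued functions are dense among Borel $[0,1]$-valued functions in $L^1$ of the law of $(\Pi_t,Y_1,\dots,Y_t)$. Also, $\Psi_s$ is Lipschitz in $(s_1,\dots,s_T)$. So the bound holds for all Borel $s$. Choosing $s$ to represent $\sigma$ and letting $c\to\infty$ completes the step.

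*Step 2: the Snell envelope.*

Define $S^T_T:=Y_T$ and, for $t<T$,
$$S^T_t:=\max\{Y_t,\mathtt E[S^T_{t+1}\mid\mathcal H_t]\}.$$
Then $\mathtt E[S^T_1]$ is the value of the optimal stopping problem with horizon $T$, which is at most one by Step 1. As $T\to\infty$, the $S^T_t$ increase to an $(\mathcal H_t)$-supermartingale $S\ge Y$ with $\mathtt E[S_1]\le1$. Put $M_0:=1$ and
$$M_t:=S_t+(1-\mathtt E[S_1])+\sum_{r=1}^{t-1}\big(S_r-\mathtt E[S_{r+1}\mid\mathcal H_r]\big).$$
This is an $(\mathcal H_t)$-martingale, and $M\ge Y$ almost surely.

By (2), the pair $(\Pi_{t+1},Y_{t+1})$ is a function of $(\Pi_t,Y_1,\dots,Y_t)$ and $p_{t+1}$. The last variable is independent of $\mathcal G_t$. Hence
$$\mathtt E[M_{t+1}\mid\mathcal G_t]=\mathtt E[M_{t+1}\mid\mathcal H_t]=M_t,$$
and $M$ is a conformal test martingale.

*Step 3: returning to the alternative.*

The inequality $M_t\ge Y_t$ holds for Lebesgue-almost every $(p_1,\dots,p_t)$. Under a tie-free $\mathtt Q$ this vector has the density (1), so $M\ge Y$ holds $\mathtt Q$-almost surely. Since $\Phi$ is nondecreasing, (4) finishes the proof. ∎

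*Remark.* The proof uses the validity of $E$ only under i.i.d. laws with smooth positive densities. It also uses only stopping times that see the ranks and $E$ itself. Theorem 1 therefore holds for this larger class of competitors.

### 2.4 The log-optimal martingale

*Proof of Theorem 3.* Let $E$ be an e-variable at time $t$. Averaging over the seed can only increase $\mathtt E_{\mathtt Q}[\log E]$, so assume that $E$ depends on $X^t$ alone.

For any $x\in\mathbb R^t$, i.i.d. sampling from the empirical distribution of $x$ produces $x$ with probability at least $t^{-t}$. Hence $E\le t^t$ everywhere. This bound is what lets us dispense with integrability assumptions.

The process that equals $E$ at time $t$ and zero at other times is an e-process. Apply Theorem 1 to it with $\Phi(y)=\log(y_t\wedge t^t)$. Let $e(\Pi_t)$ be the average of $M_t$ over $\theta_1,\dots,\theta_t$. Then $\sum_\pi e(\pi)=t!$. By Jensen's inequality, every $\mathtt Q\in\mathcal Q$ satisfies
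$$\sum_\pi q_t(\pi)\log e(\pi)\ \ge\ \inf_{g\in G}\mathtt E_{g\mathtt Q}[\log E]\ \ge\ v:=\inf_{\mathtt Q'\in\mathcal Q}\mathtt E_{\mathtt Q'}[\log E].$$
We may assume $v>-\infty$. Then $e>0$ on the support of each $q_t$, so the inequality extends to the closed convex hull of these laws. Evaluating it at $q^*$ and using Gibbs' inequality gives $v\le\log t!-H(q^*)$.

Conversely, let $q$ be in the hull. The derivative of $H$ at $q^*$ in the direction $q-q^*$ is nonpositive. This says that $\sum_\pi q(\pi)\log q^*(\pi)\ge-H(q^*)$. So the e-variable $t!\,q^*(\Pi_t)$ attains the bound. ∎

## 3 What the values can add, and what the data filtration costs

The maps $\Gamma_k$ are extremely irregular, so one might fear that the worst case over $g$ hides a large advantage at ordinary scales. The next two results rule this out for the standard alternatives. The proofs for this section are in Appendix A.

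### 3.1 Markov alternatives: at most a constant

Let $(U_t)$ be a stationary Markov chain on $[0,1]$ with uniform marginal and transition density $c(u,v)\ge\delta>0$. Suppose $\log c$ is twice continuously differentiable on $[0,1]^2$. Let $B$ bound its first partial derivatives and the operator norm of its Hessian. Put $I:=\iint c\log c$.

For any continuous distribution function $F$, let $\mathtt Q$ be the law of the sequence $X_t=F^{-1}(U_t)$. The martingale $(L_t)$ depends on $c$ but not on $F$.

**Theorem 7.** *For every $t$ and every $F$,*
$$(t-1)I-\frac{13B}{\delta}\ \le\ \mathtt E_{\mathtt Q}[\log L_t]\ \le\ \sup_E\mathtt E_{\mathtt Q}[\log E]\ \le\ (t-1)I,$$
*where the supremum is over all e-variables at time $t$.*

The right side is the expected log-wealth of Wald's likelihood ratio against the single null $F^{\otimes\mathbb N}$. An entirely unknown marginal therefore costs a bounded amount, uniformly in time.

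### 3.2 Stationary alternatives: the optimal growth rate

If $c$ is unknown, one can mix over bets, as in [17] and in the plug-in martingales of [7]. Standard arguments then give the optimal first-order rate. For a stationary law $\mathtt Q$, let $I(\mathtt Q)$ be the supremum over $k$ of the mutual information between $X_{k+1}$ and $X^k$. It vanishes only for i.i.d. laws.

**Proposition 8.** *There is one conformal test martingale $M$ such that, for every stationary ergodic $\mathtt Q$ with a continuous marginal and every e-process $E$,*
$$\liminf_{t\to\infty}\frac{\log M_t}{t}\ \ge\ I(\mathtt Q)\ \ge\ \limsup_{t\to\infty}\frac{\log E_t}{t}\qquad\mathtt Q\text{-almost surely}.$$

### 3.3 The cost of the data filtration

An e-process has one advantage over $(L_t)$, since it remains valid at stopping times that see the values. This can always be bought by mixing over time. If $w_t\ge0$ and $\sum_tw_t\le1$, then $E_t:=\sum_{s\le t}w_sL_s$ is a nondecreasing e-process with $E_t\ge w_tL_t$. So the loss need not exceed a factor of order $t\log^2t$. (See [3] for another way to change filtration, and [4] for related work on the cost of anytime validity.)

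Mixing over time cannot be improved in general. Take the alternative that produces the sequence $1,2,3,\dots$. Here $L_t=t!$, and the rescalings of $X^t$ are all the increasing $t$-tuples.

**Proposition 9.** *Let $E$ be an e-process. Let $e_t$ be the infimum, over $x_1<\dots<x_t$, of $E_t$ averaged over the seed. Then*
$$\sum_{t\ge1}\frac{e_t}{t!}\le8.$$
*In particular, $e_t\le t!/(t\log t)$ for infinitely many $t$.*

## 4 Examples and some extensions

### 4.1 Rank tests and partial likelihood

Theorem 6 includes fixed-sample problems, by letting the procedure act only at time $n$. Take $A=\{\text{accept},\text{reject}\}$ and apply (3) to the indicator of each action. It follows that, for any scale-free null and alternative, every test is matched in level and in worst-case power by a rank test. For example, the most powerful rank test of exchangeability against a tie-free $\mathtt Q$ is maximin against $\{g\mathtt Q:g\in G\}$ among all tests. Taking $d=2$ gives the corresponding reduction for testing independence when the marginals are unknown.

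Next consider independent uncensored survival times with cumulative hazards $e^{\beta\cdot z_i}\Lambda(\cdot)$. The covariates $z_i$ are fixed, and $\Lambda$ is an unknown increasing smooth diffeomorphism of $(0,\infty)$. On the logarithmic time scale, varying $\Lambda$ is exactly the action of $G$. The probability that the failures occur in the order $i_1,\dots,i_n$ is Cox's partial likelihood [10],
$$\prod_{r=1}^n\frac{e^{\beta\cdot z_{i_r}}}{\sum_{s\ge r}e^{\beta\cdot z_{i_s}}}.$$
Fix any nonnegative loss that depends on $\beta$ and is lower semicontinuous on a compact action space. By (3), for every $n$, the minimax risk in the semiparametric model equals the minimax risk in the parametric experiment with this likelihood.

### 4.2 General observation spaces

Suppose the observations lie in a measurable space $\mathcal X$. Let $s:\mathcal X\to\mathbb R$ be a score with a measurable right inverse $\iota$. Take as alternatives all laws whose score sequence follows a given scale-free class of tie-free laws.

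If $E$ is an e-process on $\mathcal X$, then $E\circ\iota$ is an e-process on $\mathbb R$. Moreover, $\iota$ maps each law in the given class to an alternative on $\mathcal X$. By Theorem 1, a conformal martingale based on $s$ matches every worst-case guarantee of $E$.

### 4.3 Three things that Theorem 1 does not say

**Example 10** (The infimum over $g$ is needed). Let $X_1,X_2$ be independent logistic variables with locations $0$ and $\log2$. Then $\mathtt Q(X_1<X_2)=2-2\log2\approx0.614$. Given that a fixed point separates the two observations, this probability becomes $2/3$, wherever the point lies.

Define $E$ as follows. If $0$ separates the observations, let $E=4/3$ when $X_1<X_2$ and $E=2/3$ otherwise. If it does not, let $E=L_2$, with $E=1$ on ties. Then $E(x_1,x_2)+E(x_2,x_1)=2$, so $E$ is an e-variable. Its expected logarithm strictly exceeds that of $L_2$ under every $g\mathtt Q$. By Theorem 3, the infimum of the excess is zero.

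**Example 11** (Semicontinuity is needed). Put $X_1=0$. At time $t\ge2$, choose uniformly one of the $t$ intervals cut out by the earlier points. Place $X_t$ in it at distance $2^{-t^2}$ from an endpoint. The p-values are then independent and uniform, so they carry no evidence.

The sequence is bounded, and every $g\in G$ is bi-Lipschitz on bounded sets. So under every $g\mathtt Q$, for all large $t$, the point $X_t$ belongs to the unique closest pair in $X^t$. Under exchangeability this event has probability at most $2/t$. Checking it at times $N,2N,4N,\dots$ gives a test of level $4/N$ with power one for every $g$. Theorem 1 thus does not extend to the probability of eventual rejection, when the waiting time may depend arbitrarily on $g$.

**Example 12** (The line matters). On the circle $\mathbb R/\mathbb Z$, orientation-preserving diffeomorphisms act transitively on pairs of distinct points. An invariant test based on two observations therefore has no power beyond its level against tie-free laws.

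Let $X_1$ be uniform and $X_2=X_1+\eta$ for a small $\eta>0$. Identify the circle with $[0,1)$ and reject when $X_1<X_2$. This test has level $1/2$. After any rescaling $g$, it fails to reject only when the short arc from $X_1$ to $X_2$ contains $g^{-1}(0)$. Its power is $1-\eta$ for every $g$.

## 5 Summary and discussion

### 5.1 From a fork-convex hull to a single law

In the data filtration, the supermartingale property extends from the null to its fork-convex hull, which is too large to leave any power [17]. In the filtration of the p-values the null is a single law. There, as noted in [16], the Snell envelope turns every e-process into a martingale. The missing step was that a general e-process is not adapted to the smaller filtration. Theorem 6 moves it there without changing its worst-case guarantees.

Ties mark the boundary of this argument. The order type of a nonconstant binary sequence determines the sequence, so rescaling hides nothing and the null stays composite. Our results therefore do not supersede the binary e-process of [17].

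### 5.2 Earlier arguments that reduce values to order

The idea that an adversary can make numerical values useless comes from computer science. Moran, Snir and Manber [18] obtained it from Ramsey's theorem for decision trees. Diakonikolas, Kane and Nikishkin [6] used a Ramsey argument to restrict a closeness testing problem to order-based testers.

The closest work is that of Gravin, Sun and Tang [8]. They show that comparison-based algorithms are optimal up to a factor $1+\varepsilon$ in finite online problems with distinct integer inputs and ordinal rewards. They also show that values as large as a tower of exponentials are needed in general.

In group theory, the related fact is Pestov's theorem that the order automorphisms of the rationals form an extremely amenable group [14]. In statistics, Kiefer [11] extended the Hunt–Stein method to sequential problems. Yu and Chow [22] proved a finite-sample minimax theorem under monotone transformations for estimating a distribution function. Hájek [9] showed that ranks are asymptotically sufficient in the Bahadur sense. We do not know of an earlier general finite-sample minimax theorem for rank tests, or of one for conformal martingales.

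### 5.3 The efficiency of conformal testing

Bhattacharyya and Ramdas [2] recently proved first-order asymptotic minimax optimality of conformal methods for change detection, on general spaces and with learned scores. Our comparison is restricted to a fixed score, but it is exact and applies to all tie-free alternatives. Szabadváry [19] describes alternatives that a conformal martingale with a fixed score cannot see. Theorem 1 adds that if the p-values of a tie-free alternative are exactly uniform, then no level $\alpha$ test has power above $\alpha$ at a finite time uniformly over its rescalings.

For vector observations, Theorem 6 still reduces the problem to coordinatewise ranks, but the null remains composite after the reduction. We do not know whether martingales suffice there.

## A Omitted proofs

**Proof of Lemma 4.** We use induction on $n$. For $n=0$, take $Z_j=j$. Now suppose $Z$ works for $(n-1,m,\varepsilon/2)$ and is bounded by $K$. Let $V_0,\dots,V_m$ be independent uniform variables on $[0,1]$, independent of $Z$. For constants $C\ge1$ and $A>0$, put
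$$D_j:=1+C^{Z_j}V_j,\qquad Z'_j:=AV_0+D_1+\dots+D_j.$$
The vector $Z'$ is bounded, and its first entry and its increments are at least one.

Fix $j_1<\dots<j_r$ with $r\le n$. The subvector of $Z'$ at these indices is in bijection with its first entry and its successive differences. These are
$$AV_0+\sum_{j\le j_1}D_j\qquad\text{and}\qquad C^{Z_{j_l}}V_{j_l}+s_l\quad(2\le l\le r),$$
where $s_l:=1+\sum_{j_{l-1}<j<j_l}D_j$. Since $Z_j\le Z_{j_l}-1$ for $j<j_l$, and $Z_{j_l}\ge1$, we have $s_l\le2mC^{Z_{j_l}-1}$.

Condition on $Z$ and on the $V_j$ with $j\notin\{0,j_2,\dots,j_r\}$. The $r$ displayed variables are then independent shifted uniform variables. Removing the shifts changes their joint law by at most
$$\frac{m(1+C^K)}{A}+\frac{2mn}{C}.$$
Choose $C$, and then $A$, so that this is at most $\varepsilon/4$.

The unshifted vector $(AV_0,C^{Z_{j_2}}V_{j_2},\dots,C^{Z_{j_r}}V_{j_r})$ is obtained from $(Z_{j_2},\dots,Z_{j_r})$ by a probability kernel that does not depend on the indices. By the induction hypothesis, two choices of indices give unshifted laws within $\varepsilon/2$ of each other. The triangle inequality finishes the proof. ∎

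**Proof of Theorem 7.** Put $\lambda(u):=\sum_{i<t}\log c(u_i,u_{i+1})$. The density of $\mathtt Q$ with respect to $F^{\otimes t}$ is $e^{\lambda(U)}$, and $\mathtt E_{\mathtt Q}[\lambda(U)]=(t-1)I$. For any e-variable $E$ we have $\mathtt E_{\mathtt Q}[Ee^{-\lambda(U)}]\le1$. Jensen's inequality gives the last inequality of the theorem. The middle one holds because $L_t$ is an e-variable.

For the first inequality, Taylor's theorem applied to each summand gives
$$\lambda(v)\ge\lambda(u)+\nabla\lambda(u)\cdot(v-u)-B|v-u|^2.\tag{5}$$
Let $V_{(1)}<\dots<V_{(t)}$ be uniform order statistics, and write $V_\pi=(V_{(\pi_1)},\dots,V_{(\pi_t)})$. Then $t!\,q_t(\pi)=\mathtt E[e^{\lambda(V_\pi)}]$. The vector $V_\pi$ has mean $\pi/(t+1)$, and each coordinate has variance at most $1/(4(t+2))$. By Jensen's inequality and (5),
$$\log L_t\ge\lambda\Big(\frac{\Pi_t}{t+1}\Big)-\frac B4.$$
Put $\Delta:=\Pi_t/(t+1)-U$. A second use of (5) gives
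$$\log L_t\ge\lambda(U)+\sum_i\partial_i\lambda(U)\Delta_i-B\sum_i\Delta_i^2-\frac B4.\tag{6}$$
With $\eta_{ij}:=\mathbf 1\{U_j<U_i\}-U_i$, we have
$$(t+1)\Delta_i=1-2U_i+\sum_{j<i}\eta_{ij}+\sum_{j>i}\eta_{ij}.$$

The chain and its time reversal both have transition densities at least $\delta$. By Doeblin's bound, after $m$ steps in either direction the law is within $(1-\delta)^m$ of uniform, from any starting point.

For the linear term, $\partial_i\lambda(U)$ depends only on $(U_{i-1},U_i,U_{i+1})$ and is bounded by $2B$. Given this block, the conditional mean of $\eta_{ij}$ is at most $(1-\delta)^{|i-j|-1}$ in absolute value. Hence
$$\sum_i\big|\mathtt E[\partial_i\lambda(U)\Delta_i]\big|\le2B\Big(1+\frac2\delta\Big)\le\frac{6B}\delta.$$

For the quadratic term, let $i<j\le k$. Conditioning on the chain up to time $j$ gives $|\mathtt E[\eta_{ij}\eta_{ik}]|\le(1-\delta)^{k-j}$. So the sum over $j>i$ has second moment at most $2(t-i)/\delta$. By time reversal, the sum over $j<i$ has second moment at most $2(i-1)/\delta$. Thus
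$$(t+1)^2\,\mathtt E[\Delta_i^2]\le3\Big(1+\frac{2(t-1)}\delta\Big)\le\frac{6t}\delta,$$
and $\sum_i\mathtt E[\Delta_i^2]\le6/\delta$. Taking expectations in (6) and using $\delta\le1$ completes the proof. ∎

**Proof of Proposition 8.** For $k\ge1$ and a continuous function $h$ on $[0,1]^k\times[0,1]$, put
$$f_h(u,v):=\frac{e^{h(u,v)}}{\int_0^1e^{h(u,w)}\,dw},\qquad M^h_t:=\prod_{s=k+1}^tf_h(p_{s-k},\dots,p_s).$$
Each $M^h$ is a conformal test martingale. Let $M$ be a mixture, with positive weights, over all $k$ and over a countable uniformly dense set of functions $h$ for each $k$.

Let $F$ be the marginal distribution function of $\mathtt Q$, and put $U_t:=F(X_t)$. The Glivenko–Cantelli theorem for ergodic sequences gives $p_t-U_t\to0$ almost surely. By uniform continuity, the ergodic theorem and Jensen's inequality,
$$\frac{\log M^h_t}{t}\to\mathtt E[\log f_h(U^{k+1})]\ \ge\ \mathtt E[h(U^{k+1})]-\log\mathtt E\int_0^1e^{h(U^k,w)}\,dw.$$
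By the Donsker–Varadhan formula, the supremum of the right side over $h$ is the mutual information between $U_{k+1}$ and $U^k$. This equals the mutual information between $X_{k+1}$ and $X^k$, because $U_t$ determines $X_t$ almost surely. The first inequality follows.

For the second, assume $I(\mathtt Q)<\infty$. The law of $X^t$ then has a density $\Lambda_t$ with respect to $F^{\otimes t}$, and the relative entropy rate is $I(\mathtt Q)$. Barron's theorem [1] states that, for a stationary ergodic law and an i.i.d. reference law, $t^{-1}\log\Lambda_t$ converges almost surely to this rate. Since $\mathtt E_{\mathtt Q}[E_t/\Lambda_t]\le1$, the Borel–Cantelli lemma gives $E_t\le t^2\Lambda_t$ for all large $t$. ∎

**Proof of Proposition 9.** Let the data be i.i.d. uniform on $[0,1]$, and put
$$\sigma:=\inf\Big\{t:1-X_t\le\frac1{4t}\Big\}.$$
Applying the e-process property to $\sigma\wedge T$ and letting $T\to\infty$ gives
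$$1\ge\sum_t\frac{e_t}{t!}\,\mathtt P(\sigma=t\mid X_1<\dots<X_t).$$
It suffices to show that each conditional probability is at least $1/8$. For $t=1$ it equals $1/4$, so let $t\ge2$.

Under the conditioning, $W_j:=1-X_{t+1-j}$ are the increasing order statistics of $t$ uniform variables. Since $j(t+1-j)\ge t$, the event $\{\sigma=t\}$ contains the event
$$W_1\le\frac1{4t}\qquad\text{and}\qquad W_j>\frac j{4t}\quad(2\le j\le t).$$
Summing over which of the $t$ variables is smallest, this event has probability
$$\frac14\,\mathtt P\Big(W'_i>\frac{i+1}{4t}\text{ for all }i\le t-1\Big),$$
where the $W'_i$ are the order statistics of $t-1$ uniform variables.

Daniels' theorem [5] states that the order statistics of $m$ uniform variables satisfy $W'_i>\beta i/m$ for all $i\le m$ with probability $1-\beta$, for $\beta\in[0,1]$. Since $(i+1)/(4t)\le i/(2(t-1))$, the case $\beta=1/2$ gives the lower bound $1/8$. The last assertion of the proposition follows because $\sum_{t\ge2}1/(t\log t)$ diverges. ∎
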